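\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gm}{\Gamma_1}
\newcommand{\An}{\mathcal{A}_n}
\newcommand{\Vr}{V_{\mathrm{row}}}
\newcommand{\Vc}{V_{\mathrm{col}}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp bounds for the Robinson approximation of noisy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameter $\gm$ of Ghandehari and Janssen adds up the amounts by which a symmetric matrix violates the Robinson inequalities. They proved that a matrix $A$ with entries in $[0,1]$ lies within $26\,\gm(A)^{1/3}$ of a Robinson matrix in the normalized $\ell^1$-norm. We improve this bound to $4\,\gm(A)^{1/2}$. Both the exponent and the constant are best possible, even if the rows and columns may be reordered. More generally, for every $1\le p<\infty$ we construct a Robinson matrix $R$ with
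$\|A-R\|_p^{2p}\le 32\binom{2p}{p}^{-1}\gm(A)$,
and we show that this inequality is sharp for each $p$. For binary matrices and $p=1$, the approximation is binary and is found in linear time.
\end{abstract}

\section{Introduction}

Pairwise similarities often reflect a hidden linear order, such as the age of archeological deposits or the position of fragments along a chromosome. The \emph{seriation problem}, which goes back to Robinson \cite{Robinson}, asks to recover this order from the similarities. In the correct order, ideal data form a \emph{Robinson matrix}: a symmetric matrix whose entries never increase as one moves away from the diagonal along a row or a column. Matrices that can be reordered into this form are called \emph{Robinsonian}, and they can be recognized efficiently \cite{Atkins,LS,PF}.

Measured data are rarely Robinsonian, and the problem is much harder in the presence of noise. Several versions of the search for a best order and a best fit are NP-hard \cite{BB,CFS}; see \cite{CS} for an approximation algorithm in the $\ell^\infty$-norm, and \cite{FMR} for a statistical treatment. A common alternative is to judge an order by the total size of the violations of the Robinson inequalities. After normalization, this total is the parameter $\gm$ of Ghandehari and Janssen \cite{GJ}. Their main theorem justifies its use: every symmetric matrix $A$ with entries in $[0,1]$ admits a Robinson matrix $R$, computable in polynomial time, such that
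\begin{equation}\label{eq:old}
\|A-R\|_1\le 26\,\gm(A)^{1/3}.
\end{equation}

Later work has concentrated on graphons and the cut norm. For the parameter $\Gamma$ of \cite{CGHJK}, every graphon $w$ is within $14\,\Gamma(w)^{1/7}$ of a Robinson graphon in cut norm \cite{GJ2}. Ghandehari and Mishura \cite{GM} introduced another parameter, with which they improved the estimate and extended it to $L^p$-graphons with $p>5$. Variants of these parameters serve as test statistics in \cite{JLS}. The cut norm is weaker than the $\ell^1$-norm, and to our knowledge \eqref{eq:old} has remained the best bound in terms of $\gm$.

In this article we find the sharp form of \eqref{eq:old}, which is
\begin{equation}\label{eq:new}
\|A-R\|_1\le 4\,\gm(A)^{1/2}.
\end{equation}
This is the case $p=1$ of Theorem \ref{thm:main}, which gives the optimal exponent and the optimal constant in every $\ell^p$-norm with $p<\infty$. In the Frobenius norm, for instance, the inequality reads $\|A-R\|_2^2\le \frac{4}{\sqrt3}\gm(A)^{1/2}$. The constant $4$ in \eqref{eq:new} cannot be lowered even if $R$ is only required to be Robinsonian. For graphs, we obtain a bound with optimal exponent on the edit distance to a unit interval graph.

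Our approximation is built from order statistics, taken first along the rows and then along the columns. The main step is to show that the treatment of the rows does not make the columns worse. This strategy comes from monotonicity testing, where it is carried out by sorting \cite{GGLRS,DGLRRS}. The sorting argument can itself be adapted to give the exponent $1/2$, but it loses in the constant. We use a one-sided operation instead, and control its effect on the columns by a submodular inequality. Two standard devices also enter. We split a matrix into binary layers, as in \cite{GJ,BRY}, and we write the $\ell^p$-error as an integral of weighted threshold errors, as is done in isotonic regression \cite{Stout,JMZ}.

The article has the following structure. Section \ref{sec:def} contains the definitions and the statements of the results. Section \ref{sec:binary} treats binary matrices, and Section \ref{sec:general} passes to general matrices and completes the proof of the upper bound. The extremal examples are given in Section \ref{sec:sharp}. We close with the questions that remain open.

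\section{Definitions and main results}\label{sec:def}

Let $\An$ be the set of symmetric $n\times n$ matrices with entries in $[0,1]$. A matrix is \emph{binary} if its entries lie in $\{0,1\}$. We write $\Delta=\{(i,j):1\le i<j\le n\}$ for the set of cells above the diagonal, $[x]_+=\max\{x,0\}$, and
\[
\|A\|_p=\Big(\frac1{n^2}\sum_{i,j=1}^n|A_{i,j}|^p\Big)^{1/p}\qquad(1\le p<\infty).
\]

\begin{definition}[\cite{GJ}]
A symmetric matrix $A$ is a \emph{Robinson matrix} if $A_{i,j}\le\min\{A_{i,k},A_{k,j}\}$ whenever $i<k<j$. For any symmetric $n\times n$ matrix $A$, put
\[
\Vr(A)=\sum_{i<k<j}[A_{i,j}-A_{i,k}]_+,\qquad
\Vc(A)=\sum_{i<k<j}[A_{i,j}-A_{k,j}]_+,
\]
and let $V(A)=\Vr(A)+\Vc(A)$ and $\gm(A)=V(A)/n^3$.
\end{definition}

The diagonal plays no role in this definition. We therefore specify each approximation of $A$ only on $\Delta$; it is understood to be symmetric and to have the same diagonal as $A$. We denote by $d_p(A)$ the minimum of $\|A-R\|_p$ over all Robinson matrices $R\in\An$.

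The optimal constants are expressed through a beta integral:
\begin{equation}\label{eq:kappa}
\kappa_p=\int_0^1 p\,r^{p-1}(1-r)^p\,dr=\binom{2p}{p}^{-1},\qquad C_p=4\sqrt{2\kappa_p}.
\end{equation}
Here the binomial coefficient has its usual meaning for real $p$. In particular, $C_1=4$ and $C_2=4/\sqrt3$. Our main result is the following theorem, whose proof is completed in Section \ref{sec:general}.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$. For every $A\in\An$ there is a Robinson matrix $R\in\An$ such that
\[
\|A-R\|_p^p\le C_p\,\gm(A)^{1/2}.
\]
For $p=1$ the bound is $4\,\gm(A)^{1/2}$, and such a matrix $R$ can be computed in $O(n^2\log n)$ time. If $p=1$ and $A$ is binary, then $R$ can be chosen binary and computed in $O(n^2)$ time.
\end{theorem}

Since $\gm(A)<1$, this improves on \eqref{eq:old} for every matrix that is not already Robinson. To describe the worst case, define
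\[
\Psi_p(\gamma)=\sup\{d_p(A)^p:\ n\ge1,\ A\in\An,\ \gm(A)\le\gamma\}.
\]

\begin{theorem}\label{thm:sharp}
For all $1\le p<\infty$ and $\gamma>0$,
\[
C_p\,\gamma^{1/2}-16\gamma\le\Psi_p(\gamma)\le C_p\,\gamma^{1/2}.
\]
The lower bound holds already for binary matrices. In particular, neither the exponent nor the constant in Theorem \ref{thm:main} can be improved.
\end{theorem}

In seriation one is free to change the order of the items. Let $A^\pi$ be the result of permuting the rows and columns of $A$ by $\pi$. For $p=1$, this freedom does not lead to a better bound.

\begin{theorem}\label{thm:reorder}
For every $\epsilon>0$ there exist $n$ and $A\in\An$ with $0<\gm(A)<\epsilon$ such that
\[
d_1(A^\pi)\ge(4-\epsilon)\,\gm(A)^{1/2}\quad\text{for every permutation }\pi.
\]
\end{theorem}

In the opposite direction, it is shown in \cite{GJ} that $d_1(A)\ge\frac14\gm(A)$. A closer count in the same argument removes the factor $\frac14$.

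\begin{lemma}\label{lem:lower}
Every $A\in\An$ satisfies $d_1(A)\ge\gm(A)$, and the constant $1$ is optimal.
\end{lemma}

\begin{proof}
Let $R$ be a Robinson matrix and $E=A-R$. By subadditivity of $[\,\cdot\,]_+$,
\[
V(A)\le V(E)\le\sum_{i<k<j}\big(2[E_{i,j}]_++[-E_{i,k}]_++[-E_{k,j}]_+\big).
\]
A cell of $\Delta$ occurs at most $n$ times as $(i,j)$, and at most $n$ times in total as $(i,k)$ or $(k,j)$. Hence $V(A)\le 2n\sum_\Delta|E_{i,j}|\le n^3\|E\|_1$. If $A_{1,n}=A_{n,1}=1$ and all other entries vanish, then $\gm(A)=2(n-2)/n^3$ and $d_1(A)\le2/n^2$.
\end{proof}

Thus $\gm(A)\le d_1(A)\le4\,\gm(A)^{1/2}$, and both inequalities are sharp. In particular, an order $\sigma$ that minimizes $\gm(A^\sigma)$ satisfies $d_1(A^\sigma)\le4\,(\min_\pi d_1(A^\pi))^{1/2}$.

A graph is a unit interval graph if and only if its adjacency matrix is Robinsonian \cite{Roberts,LO}. For a graph $G$ on $\{1,\dots,n\}$, let $\gm(G)$ be the value of $\gm$ on its adjacency matrix. Let $ed(G,\widehat G)$ be the number of pairs that are edges in exactly one of $G$ and $\widehat G$. The binary case of Theorem \ref{thm:main} gives the following.

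\begin{corollary}\label{cor:graphs}
Given a graph $G$ on $\{1,\dots,n\}$, one can find in $O(n^2)$ time a unit interval graph $\widehat G$ on the same vertices with
$ed(G,\widehat G)\le 2n^2\,\gm(G)^{1/2}$.
\end{corollary}

The corresponding bound in \cite{GJ} is $26n^2\gm(G)^{1/3}$. The exponent $1/2$ is optimal here as well; see Remark \ref{rem:graphs}.

\section{Robinson approximation of binary matrices}\label{sec:binary}

Throughout this section $A\in\An$ is binary. Our approximation depends on two integers $s,t\ge0$. Each row is followed away from the diagonal until it has met more than $s$ zeros, and a cell receives the value one if more than $t$ of the rows at or above it get that far. Precisely, define binary matrices $H^s$ and $R^{s,t}$ on $\Delta$ by
\begin{equation}\label{eq:filter}
\begin{aligned}
H^s_{i,j}=1&\iff\text{at most $s$ of }A_{i,i+1},\dots,A_{i,j}\text{ equal }0,\\
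R^{s,t}_{i,j}=1&\iff\text{more than $t$ of }H^s_{1,j},\dots,H^s_{i,j}\text{ equal }1.
\end{aligned}
\end{equation}
The entry $H^s_{i,j}$ is non-increasing in $j$. Hence $R^{s,t}_{i,j}$ is non-increasing in $j$ and non-decreasing in $i$, so $R^{s,t}$ is a Robinson matrix. Also, $R^{s,t}$ is entrywise non-decreasing in $s$ and non-increasing in $t$.

To estimate the error we need some notation. For a binary matrix $B$ and $(i,j)\in\Delta$, let
\[
z_B(i,j)=|\{k:i<k<j,\ B_{i,k}=0\}|,\qquad o_B(i,j)=|\{h:h<i,\ B_{h,j}=1\}|,
\]
and put
\begin{align*}
P_s(B)&=|\{(i,j)\in\Delta:B_{i,j}=1,\ z_B(i,j)>s\}|,\\
Q_t(B)&=|\{(i,j)\in\Delta:B_{i,j}=0,\ o_B(i,j)>t\}|.
\end{align*}
Counting the row violations by their entry $1$, and the column violations by their entry $0$, we get
\begin{equation}\label{eq:sums}
\sum_{s\ge0}P_s(B)=\Vr(B),\qquad\sum_{t\ge0}Q_t(B)=\Vc(B).
\end{equation}
Finally, let $B^{[s]}$ be obtained from $B$ by changing, in each row, the first $s$ zeros to the right of the diagonal into ones. If a row has fewer than $s$ such zeros, all of them are changed. Note that $B^{[s+1]}=(B^{[s]})^{[1]}$.

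\begin{lemma}\label{lem:errors}
For all integers $s,t\ge0$,
\begin{align}
|\{(i,j)\in\Delta:A_{i,j}=1,\ R^{s,t}_{i,j}=0\}|&\le P_s(A)+nt,\label{eq:err1}\\
|\{(i,j)\in\Delta:A_{i,j}=0,\ R^{s,t}_{i,j}=1\}|&\le ns+Q_t(A^{[s]}).\label{eq:err0}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $A_{i,j}=1$ and $R^{s,t}_{i,j}=0$. If $H^s_{i,j}=0$, then $z_A(i,j)>s$, and the cell is counted by $P_s(A)$. If $H^s_{i,j}=1$, then the cell is among the top $t$ ones in column $j$ of $H^s$. There are at most $nt$ such cells, and \eqref{eq:err1} follows.

For \eqref{eq:err0}, write $B=A^{[s]}$ and observe that $H^s\le B$ on $\Delta$. At most $ns$ cells of $\Delta$ have $A_{i,j}=0$ and $B_{i,j}=1$. If $B_{i,j}=0$ and $R^{s,t}_{i,j}=1$, then $H^s_{i,j}=0$, so $H^s_{h,j}=1$ for more than $t$ indices $h<i$. Thus $o_B(i,j)>t$, and the cell is counted by $Q_t(B)$.
\end{proof}

The bound \eqref{eq:err0} involves the columns of $A^{[s]}$, which we must compare with those of $A$. For real $\tau\ge0$, define
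\[
S_\tau(B)=\int_0^\tau Q_{\lfloor u\rfloor}(B)\,du=\sum_{(i,j)\in\Delta:\ B_{i,j}=0}\min\{\tau,o_B(i,j)\}.
\]
Then $S_\tau(B)\le\Vc(B)$, with equality for $\tau\ge n$. The next lemma is the key to the proof.

\begin{lemma}\label{lem:key}
For every binary matrix $B\in\An$ and every $\tau\ge0$, we have $S_\tau(B^{[1]})\le S_\tau(B)$. Consequently, $S_\tau(A^{[s]})$ and $\Vc(A^{[s]})$ are non-increasing in $s$.
\end{lemma}

\begin{proof}
For $X\subseteq\{1,\dots,n\}$, let
\[
m_i(X)=|\{1,\dots,i-1\}\setminus X|,\qquad F(X)=\sum_{i\in X}\min\{\tau,m_i(X)\}.
\]
We claim that $F$ is submodular, that is,
\begin{equation}\label{eq:submod}
F(X\cap Y)+F(X\cup Y)\le F(X)+F(Y).
\end{equation}
We compare the contributions of each index $i$ to the two sides. Suppose that $i\in X\cap Y$. The numbers $m_i(X)$ and $m_i(Y)$ lie between $m_i(X\cup Y)$ and $m_i(X\cap Y)$, and the two pairs have the same sum. The required inequality then follows from the concavity of $\min\{\tau,\cdot\}$. If $i$ lies in just one of the sets, say in $X$, it follows from $m_i(X\cup Y)\le m_i(X)$. The remaining indices contribute nothing. This proves \eqref{eq:submod}.

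Now let $X_j=\{i<j:B_{i,j}=0\}$. For $i\in X_j$ we have $m_i(X_j)=o_B(i,j)$, so $S_\tau(B)=\sum_jF(X_j)$. Put $U_0=\emptyset$ and $U_j=X_1\cup\dots\cup X_j$. A zero of $B$ in $\Delta$ survives in $B^{[1]}$ exactly when its row has an earlier zero in $\Delta$. So the set that corresponds to $X_j$ in $B^{[1]}$ is $X_j\cap U_{j-1}$. By \eqref{eq:submod},
\[
S_\tau(B^{[1]})=\sum_{j=1}^nF(X_j\cap U_{j-1})\le\sum_{j=1}^n\big(F(X_j)+F(U_{j-1})-F(U_j)\big)=S_\tau(B)-F(U_n).
\]
Since $F\ge0$, the lemma follows.
\end{proof}

For $p=1$ it now suffices to choose $s$, and then $t$, so as to minimize the bounds in Lemma \ref{lem:errors}.

\begin{algorithm}[ht]
\caption{Binary approximation in the $\ell^1$-norm}\label{alg:binary}
\begin{algorithmic}
\STATE \textbf{input:} a binary matrix $A\in\An$
\STATE \textbf{output:} a binary Robinson matrix $R\in\An$
\STATE choose $s\in\{0,\dots,n\}$ minimizing $ns+P_s(A)$
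\STATE choose $t\in\{0,\dots,n\}$ minimizing $nt+Q_t(A^{[s]})$
\RETURN the matrix $R=R^{s,t}$ defined by \eqref{eq:filter}
\end{algorithmic}
\end{algorithm}

\begin{corollary}\label{cor:binary}
Algorithm \ref{alg:binary} runs in $O(n^2)$ time. For every integer $a\ge1$, its output satisfies
\begin{equation}\label{eq:finite}
\sum_\Delta|A_{i,j}-R_{i,j}|\le(a-1)n+\frac{V(A)}a.
\end{equation}
In particular, $\|A-R\|_1\le4\,\gm(A)^{1/2}$.
\end{corollary}

\begin{proof}
The numbers $z_A(i,j)$ and $o_{A^{[s]}}(i,j)$, and the matrices in \eqref{eq:filter}, are obtained from running counts along rows and columns. All values $P_s(A)$ and $Q_t(A^{[s]})$ are then read off from two histograms. This takes $O(n^2)$ time.

Since $P_k$ and $Q_k$ vanish for $k\ge n$, the chosen $s$ and $t$ are minimizers among all non-negative integers. Bound each minimum by the average over $\{0,\dots,a-1\}$. By \eqref{eq:sums} and Lemma \ref{lem:key},
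\[
ns+P_s(A)\le\frac{(a-1)n}2+\frac{\Vr(A)}a,\qquad
nt+Q_t(A^{[s]})\le\frac{(a-1)n}2+\frac{\Vc(A)}a.
\]
Together with Lemma \ref{lem:errors}, this gives \eqref{eq:finite}. For $a=\max\{1,\lceil\sqrt{V(A)/n}\,\rceil\}$, the right side of \eqref{eq:finite} is at most $2\sqrt{nV(A)}$. Multiplication by $2/n^2$ gives the last assertion.
\end{proof}

For general $p$, we average the matrices $R^{s,t}$ along a curve on which $s$ decreases while $t$ increases. We then need a version of \eqref{eq:sums} in which the matrix is allowed to vary with $t$.

\begin{lemma}\label{lem:curve}
Let $\lambda>0$, and let $\sigma:[0,\lambda]\to\{0,1,2,\dots\}$ be non-increasing. Then
\[
\int_0^\lambda Q_{\lfloor u\rfloor}(A^{[\sigma(u)]})\,du\le\Vc(A).
\]
\end{lemma}

\begin{proof}
Choose $0=\tau_0<\dots<\tau_m=\lambda$ so that $\sigma$ has a constant value $\sigma_l$ on each $(\tau_{l-1},\tau_l)$, and write $B_l=A^{[\sigma_l]}$. The integral equals
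\[
\sum_{l=1}^m\big(S_{\tau_l}(B_l)-S_{\tau_{l-1}}(B_l)\big)
=S_\lambda(B_m)+\sum_{l=1}^{m-1}\big(S_{\tau_l}(B_l)-S_{\tau_l}(B_{l+1})\big).
\]
Since $\sigma_l\ge\sigma_{l+1}$, Lemma \ref{lem:key} shows that no term of the last sum is positive. It also gives $S_\lambda(B_m)\le S_\lambda(A)\le\Vc(A)$.
\end{proof}

Given $p\ge1$ and $\lambda>0$, define
\begin{equation}\label{eq:average}
s(r)=\lfloor\lambda(1-r)^p\rfloor,\qquad t(r)=\lfloor\lambda r^p\rfloor,\qquad
R=\int_0^1R^{s(r),t(r)}\,dr.
\end{equation}
This is a convex combination of Robinson matrices in $\An$, so it is again such a matrix.

\begin{theorem}\label{thm:binary}
If $A\in\An$ is binary, then the matrix $R$ of \eqref{eq:average} satisfies
\begin{equation}\label{eq:linear}
\sum_\Delta|A_{i,j}-R_{i,j}|^p\le2\kappa_p\,n\lambda+\frac{V(A)}\lambda.
\end{equation}
\end{theorem}

\begin{proof}
For each cell of $\Delta$, the function $r\mapsto R^{s(r),t(r)}_{i,j}$ is non-increasing and takes values in $\{0,1\}$. It therefore equals $1$ for $r<R_{i,j}$ and $0$ for $r>R_{i,j}$. Hence
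\[
R_{i,j}^p=\int_0^1p\,r^{p-1}R^{s(r),t(r)}_{i,j}\,dr,\qquad
(1-R_{i,j})^p=\int_0^1p(1-r)^{p-1}\big(1-R^{s(r),t(r)}_{i,j}\big)\,dr.
\]
Sum the first identity over the zeros of $A$ in $\Delta$, and the second over its ones. By Lemma \ref{lem:errors}, the left side of \eqref{eq:linear} is at most
\[
\int_0^1p\,r^{p-1}\Big(n\,s(r)+Q_{t(r)}(A^{[s(r)]})\Big)\,dr
+\int_0^1p(1-r)^{p-1}\Big(n\,t(r)+P_{s(r)}(A)\Big)\,dr.
\]
By \eqref{eq:kappa}, the terms $n\,s(r)$ and $n\,t(r)$ each contribute at most $\kappa_pn\lambda$. The substitution $u=\lambda(1-r)^p$ and \eqref{eq:sums} give
\[
\int_0^1p(1-r)^{p-1}P_{s(r)}(A)\,dr=\frac1\lambda\int_0^\lambda P_{\lfloor u\rfloor}(A)\,du\le\frac{\Vr(A)}\lambda.
\]
In the remaining term substitute $u=\lambda r^p$. Then $s(r)$ becomes a non-increasing function $\sigma(u)$, and Lemma \ref{lem:curve} gives
\[
\int_0^1p\,r^{p-1}Q_{t(r)}(A^{[s(r)]})\,dr=\frac1\lambda\int_0^\lambda Q_{\lfloor u\rfloor}(A^{[\sigma(u)]})\,du\le\frac{\Vc(A)}\lambda.
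\]
Adding the four contributions proves \eqref{eq:linear}.
\end{proof}

\section{Robinson approximation of general matrices}\label{sec:general}

Now let $A\in\An$ be arbitrary. We extend \eqref{eq:filter} by setting, for $(i,j)\in\Delta$,
\begin{equation}\label{eq:order}
\begin{aligned}
H^s_{i,j}&=\text{the $(s+1)$-th smallest of }A_{i,i+1},\dots,A_{i,j}&&(\text{or $1$ if }j-i\le s),\\
R^{s,t}_{i,j}&=\text{the $(t+1)$-th largest of }H^s_{1,j},\dots,H^s_{i,j}&&(\text{or $0$ if }i\le t).
\end{aligned}
\end{equation}
Equal values are counted with multiplicity. For binary $A$ this agrees with \eqref{eq:filter}. In general $R^{s,t}$ is a Robinson matrix in $\An$, for the same reason as before, and so is the average in \eqref{eq:average}.

\begin{theorem}\label{thm:general}
For every $A\in\An$, $p\ge1$ and $\lambda>0$, the matrix $R$ defined by \eqref{eq:order} and \eqref{eq:average} satisfies \eqref{eq:linear}.
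\end{theorem}

\begin{proof}
For $0<u\le1$, the \emph{layer} $A^{(u)}$ is the binary matrix that has a one wherever $A_{i,j}\ge u$. We have $A=\int_0^1A^{(u)}\,du$. Moreover, as observed in \cite{GJ},
\[
V(A)=\int_0^1V(A^{(u)})\,du,
\]
because $[x-y]_+$ is the measure of the set of $u$ with $y<u\le x$.

Now $H^s_{i,j}\ge u$ if and only if at most $s$ of $A_{i,i+1},\dots,A_{i,j}$ are less than $u$. Likewise, $R^{s,t}_{i,j}\ge u$ if and only if more than $t$ of $H^s_{1,j},\dots,H^s_{i,j}$ are at least $u$. So the layers of $R^{s,t}$ are the matrices obtained by applying \eqref{eq:filter} to the layers of $A$. It follows that $R=\int_0^1R_u\,du$, where $R_u$ is the matrix \eqref{eq:average} for the input $A^{(u)}$. By Jensen's inequality and Theorem \ref{thm:binary},
\[
\sum_\Delta|A_{i,j}-R_{i,j}|^p\le\int_0^1\sum_\Delta\big|A^{(u)}_{i,j}-(R_u)_{i,j}\big|^p\,du
\le2\kappa_pn\lambda+\frac1\lambda\int_0^1V(A^{(u)})\,du.\qedhere
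\]
\end{proof}

The matrix $R^{s,t}$ depends on $s$ and $t$ only through $\min\{s,n\}$ and $\min\{t,n\}$. The integral in \eqref{eq:average} is thus a sum of at most $2n+1$ terms, which Algorithm \ref{alg:general} evaluates for the best value of $\lambda$.

\begin{algorithm}[ht]
\caption{Approximation in the $\ell^p$-norm}\label{alg:general}
\begin{algorithmic}
\STATE \textbf{input:} $A\in\An$ with $V(A)>0$, and $p\ge1$
\STATE \textbf{output:} a Robinson matrix $R\in\An$
\STATE $\lambda\gets\sqrt{V(A)/(2\kappa_pn)}$; \ $R\gets0$
\FOR{each maximal interval $J\subseteq[0,1]$ on which $(\min\{s(r),n\},\min\{t(r),n\})$ is constant}
\STATE let $(s,t)$ be this constant value, and compute $R^{s,t}$ by \eqref{eq:order}
\STATE $R\gets R+|J|\,R^{s,t}$
\ENDFOR
\RETURN $R$
\end{algorithmic}
\end{algorithm}

Each $R^{s,t}$ is found in $O(n^2\log n)$ steps by keeping a heap for each row and column. The algorithm therefore uses $O(n^3\log n)$ operations, if the evaluation of $\kappa_p$ and of a real power each count as one operation.

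For $p=1$ there is a faster way, based on the following result of Stout \cite{Stout}. Given real numbers on a two-dimensional grid with $N$ points, one can compute in $O(N\log N)$ time an array that is closest to them in $\ell^1$, among all arrays that are monotone in prescribed directions along both coordinates.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $V(A)=0$, take $R=A$. Otherwise apply Theorem \ref{thm:general} with $\lambda=\sqrt{V(A)/(2\kappa_pn)}$. We obtain
\[
\|A-R\|_p^p=\frac2{n^2}\sum_\Delta|A_{i,j}-R_{i,j}|^p\le\frac4{n^2}\sqrt{2\kappa_p\,n\,V(A)}=C_p\,\gm(A)^{1/2}.
\]
The assertion about binary matrices is Corollary \ref{cor:binary}.

It remains to establish the running time for $p=1$ and general $A$. Replace all entries of $A$ outside $\Delta$ by $1$, and use Stout's algorithm to find a closest array $M$ that is non-increasing in $j$ and non-decreasing in $i$. Every Robinson matrix in $\An$, padded with ones in the same way, is such an array. So the error of $M$ on $\Delta$ is at most that of any Robinson matrix in $\An$. The restriction of $M$ to $\Delta$, truncated to $[0,1]$, thus defines a Robinson matrix at distance exactly $d_1(A)$ from $A$. We have shown above that $d_1(A)\le4\,\gm(A)^{1/2}$.
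\end{proof}

The last paragraph also shows that Stout's method supplies the combinatorial algorithm for the best $\ell^1$-approximation that is asked for in \cite{GJ}.

\section{Optimality of the bounds}\label{sec:sharp}

Our binary examples are made by repeating one word in almost all rows and columns. For $w\in\{0,1\}^m$, let $\inv(w)$ be the number of pairs $k<l$ with $w_k=0$ and $w_l=1$. Let $\delta_p(w)$ be the minimum of $\sum_k|w_k-f_k|^p$ over all non-increasing sequences $f\in[0,1]^m$.

\begin{lemma}\label{lem:embed}
For every $w\in\{0,1\}^m$ and $n>2m$, there is a binary matrix $A\in\An$ with
\[
V(A)=2(n-2m)\inv(w)\qquad\text{and}\qquad d_p(A)^p\ge\frac{4(n-2m)}{n^2}\,\delta_p(w).
\]
\end{lemma}

\begin{proof}
Give $A$ a diagonal of ones, and for $(i,j)\in\Delta$ put
\[
A_{i,j}=\begin{cases}
w_{m+1-i}&\text{if }i\le m<j\le n-m,\\
w_{j-n+m}&\text{if }m<i\le n-m<j,\\
0&\text{if }i\le m\text{ and }j>n-m,\\
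1&\text{otherwise.}
\end{cases}
\]
Read the rows and columns within $\Delta$ away from the diagonal. Each row or column with index in $\{m+1,\dots,n-m\}$ consists of a run of ones followed by $w$. All other rows and columns are non-increasing. This gives the value of $V(A)$. The $2(n-2m)$ copies of $w$ occupy disjoint cells of $\Delta$, and a Robinson matrix is non-increasing along each copy. This gives the bound on $d_p(A)$.
\end{proof}

\begin{lemma}\label{lem:word}
For every $p\ge1$ and every integer $\lambda\ge1$, there is a word $w$ of length $2\lambda$ with
\[
\inv(w)\le\kappa_p\lambda^2\qquad\text{and}\qquad\delta_p(w)\ge2\kappa_p\lambda-2.
\]
\end{lemma}

\begin{proof}
For $1\le u,v\le\lambda$, place a zero at the point $1-(u/\lambda)^{1/p}$ of $[0,1]$, and a one at the point $(v/\lambda)^{1/p}$. Form $w$ by listing these letters in decreasing order of position, with the one first in case of a tie. Then $\inv(w)$ counts the pairs $(u,v)$ with $(u/\lambda)^{1/p}+(v/\lambda)^{1/p}<1$. For such pairs, the squares $[u-1,u]\times[v-1,v]$ lie in the region $\{x,y\ge0:x^{1/p}+y^{1/p}\le\lambda^{1/p}\}$. This region has area $\lambda^2\int_0^1(1-x^{1/p})^p\,dx=\kappa_p\lambda^2$, which proves the first inequality.

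Let $f\in[0,1]^{2\lambda}$ be non-increasing. Let $N_0(r)$ be the number of $k$ with $w_k=0$ and $f_k>r$, and let $N_1(r)$ be the number of $k$ with $w_k=1$ and $f_k\le r$. Then
\begin{equation}\label{eq:levels}
\sum_k|w_k-f_k|^p=\int_0^1\big(p\,r^{p-1}N_0(r)+p(1-r)^{p-1}N_1(r)\big)\,dr.
\end{equation}
Fix $r\in(0,1)$. The indices with $f_k>r$ form an initial segment of $w$. Let $y$ be the position of its last letter, or $y=1$ if it is empty. The segment contains all letters at positions above $y$, and none at positions below $y$. Therefore
\[
N_0(r)\ge\lambda(1-y)^p-1,\qquad N_1(r)\ge\lambda y^p-1.
\]
The function $y\mapsto r^{p-1}(1-y)^p+(1-r)^{p-1}y^p$ is convex, and its derivative vanishes at $y=r$. So the integrand in \eqref{eq:levels} is at least
\[
p\,r^{p-1}\big(\lambda(1-r)^p-1\big)+p(1-r)^{p-1}\big(\lambda r^p-1\big),
\]
and the integral of this expression is $2\kappa_p\lambda-2$.
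\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bound is Theorem \ref{thm:main}. For the lower bound put $x=\sqrt{\gamma/(2\kappa_p)}$, so that $C_p\gamma^{1/2}-16\gamma=8\kappa_px(1-4x)$. We may assume that $x<1/4$. For large $n$, apply Lemma \ref{lem:embed} to the word of Lemma \ref{lem:word} with $\lambda=\lfloor xn\rfloor$. The resulting binary matrix satisfies $\gm(A)\le2\kappa_p\lambda^2/n^2\le\gamma$ and
\[
d_p(A)^p\ge\frac{4(n-4\lambda)(2\kappa_p\lambda-2)}{n^2}.
\]
As $n\to\infty$, the right side tends to $8\kappa_px(1-4x)$.
\end{proof}

\begin{remark}
The bound \eqref{eq:finite} is also nearly attained for each $a$ that is small compared with $n$. Take $w=0101\cdots01$ of length $2a$, and put $n'=n-4a>0$. Then $\inv(w)=a(a+1)/2$ and $\delta_1(w)=a$. The matrix of Lemma \ref{lem:embed} has $V(A)=n'a(a+1)$, and every Robinson matrix $R$ satisfies
\[
\sum_\Delta|A_{i,j}-R_{i,j}|\ge2an'=(a-1)n'+\frac{V(A)}a.
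\]
\end{remark}

\begin{remark}\label{rem:second}
For $p=1$, the correction term in Theorem \ref{thm:sharp} has the right order. The rows of $\Delta$ have lengths $0,\dots,n-1$, and so do its columns. Hence the term $ns$ in Lemma \ref{lem:errors} may be replaced by $\sum_{k=0}^{n-1}\min\{s,k\}$, which is at most $ny-y^2/2$ for any $y\in[s,n]$. The same holds for $nt$. For $p=1$ and $\lambda\le n$, this lowers the right side of \eqref{eq:linear} by $\lambda^2/3$. Taking $\lambda=n\,\gm(A)^{1/2}$, we find that
\[
4\gamma^{1/2}-16\gamma\le\Psi_1(\gamma)\le4\gamma^{1/2}-\tfrac23\gamma\qquad(0<\gamma\le1).
\]
\end{remark}

The matrices of Lemma \ref{lem:embed} become Robinson when their first $m$ and last $m$ indices are suitably reordered. To prove Theorem \ref{thm:reorder}, we place many orthogonal patterns on the same indices, in different layers, so that no single order can sort them.

\begin{proof}[Proof of Theorem \ref{thm:reorder}]
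Let $g\ge4$ be a power of two, and put $m=g^3/2$ and $b=4m$. Take a Hadamard matrix of order $2m$ and follow each of its rows by the reversal of that row. This gives $2m$ pairwise orthogonal palindromes $\xi_d\in\{-1,1\}^b$, which we index by $-m\le d\le m-1$. For all other integers $d$, let $\xi_d=(1,\dots,1)$.

Let $q>2m$ and $n=q(q+1)+qb$. Divide $\{1,\dots,n\}$ into consecutive intervals
\[
B_0,\ Z_1,\ B_1,\ \dots,\ Z_q,\ B_q,\qquad|B_j|=q,\quad|Z_i|=b.
\]
Put $x(v)=j$ for $v\in B_j$, and $x(v)=i-\frac12$ for $v\in Z_i$. Let $\rho(u,v)=|x(u)-x(v)|$ whenever this number is an integer. If $u\in B_j$ and $v$ is the $k$-th element of $Z_i$, let
\[
\rho(u,v)=\rho(v,u)=|x(u)-x(v)|+\tfrac12\xi_{j-i}(k).
\]
Thus $\rho(u,v)$ is always $|x(u)-x(v)|$ rounded up or down to an integer. Define $A\in\An$ by $A_{u,v}=[1-\rho(u,v)/m]_+$. For $u\in B_{i+d}$ with $-m\le d\le m-1$, the entries $A_{u,v}$, $v\in Z_i$, follow the pattern $-\xi_d$, with two levels that differ by $1/m$. For other values of $d$, these entries vanish.

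\medskip\noindent\textbf{Claim 1.} $\gm(A)^{1/2}\le b/(2n)$.

\smallskip
By symmetry of $A$, the number $V(A)$ is the sum of $[A_{u,v'}-A_{u,v}]_+$ over all triples in which $v$ lies strictly between $u$ and $v'$. If $x(v)\ne x(v')$, then $|x(u)-x(v)|$ and $|x(u)-x(v')|$ are multiples of $\frac12$, and the first is smaller. Hence $\rho(u,v)\le\rho(u,v')$, and the term vanishes. If $x(v)=x(v')$, the term vanishes unless $v,v'\in Z_i$ and $u\in B_{i+d}$ for some $i$ and some $-m\le d\le m-1$.

In a palindrome of length $b$ there are at most $b^2/4$ pairs of unequal letters, and exactly half of them occur in each order. So each such pair $(u,Z_i)$ contributes at most $b^2/(8m)$. There are at most $2mn$ such pairs, whence $V(A)\le nb^2/4$. This proves Claim 1.

\medskip
Now let $R$ be any symmetric matrix that is Robinson with respect to some linear order $\prec$ on $\{1,\dots,n\}$.

\medskip\noindent\textbf{Claim 2.} If $m\le i\le q-m+1$, then
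\[
\sum_{d=-m}^{m-1}\ \sum_{u\in B_{i+d}}\ \sum_{v\in Z_i}|A_{u,v}-R_{u,v}|\ge qb\Big(1-\frac3g\Big).
\]

Regard each $\xi_d$ as a function on $Z_i$. Let $e_d$ be the least size of the symmetric difference between $\{\xi_d=-1\}$ and a (possibly empty) interval $J$ of $(Z_i,\prec)$. For $u\in B_{i+d}$, every set $\{v\in Z_i:R_{u,v}>\theta\}$ is such an interval, by the Robinson property. For $\theta$ between the two levels of $A$, the set $\{v\in Z_i:A_{u,v}>\theta\}$ equals $\{\xi_d=-1\}$. Integration over these $\theta$ gives
\begin{equation}\label{eq:ed}
\sum_{v\in Z_i}|A_{u,v}-R_{u,v}|\ge e_d/m.
\end{equation}

The symmetric difference in question has size $\frac12(b-\langle\xi_d,\eta\rangle)$, where $\eta$ is $-1$ on $J$ and $1$ elsewhere. Cut $(Z_i,\prec)$ into intervals $I_1,\dots,I_g$ of size $b/g$. As $\eta$ is constant on all but at most two of them,
\[
e_d\ge\frac12\Big(b-\frac{2b}g-\sum_{l=1}^g|\langle\xi_d,\one_{I_l}\rangle|\Big).
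\]
Bessel's inequality gives $\sum_{d=-m}^{m-1}\langle\xi_d,\one_{I_l}\rangle^2\le b^2/g$. By the Cauchy--Schwarz inequality, $\sum_{d=-m}^{m-1}|\langle\xi_d,\one_{I_l}\rangle|\le b\sqrt{2m/g}=bg$. Since $g^2=2m/g$, we conclude that
\[
\sum_{d=-m}^{m-1}e_d\ge\frac12\Big(2mb-\frac{4mb}g-bg^2\Big)=mb\Big(1-\frac3g\Big).
\]
With \eqref{eq:ed}, this proves Claim 2.

\medskip
Claim 2 applies to at least $q-2m$ values of $i$, and these involve disjoint sets of pairs $\{u,v\}$. By Claim 1,
\[
\|A-R\|_1\ge\frac{2(q-2m)qb}{n^2}\Big(1-\frac3g\Big)\ge4\Big(1-\frac3g\Big)\frac{q(q-2m)}n\,\gm(A)^{1/2}.
\]
The middle expression is positive, so $A$ is not Robinson and $\gm(A)>0$. For fixed $g$ and $q\to\infty$, we have $q(q-2m)/n\to1$ and $\gm(A)\to0$. It remains to take first $g$, and then $q$, sufficiently large.
\end{proof}

\begin{remark}\label{rem:graphs}
The exponent in Corollary \ref{cor:graphs} is optimal. Let $b=\lfloor\sqrt n\rfloor$, and let $G$ contain each of the $K\sim nb$ pairs with $1\le j-i\le b$ independently with probability $1/2$, and no other pairs. Then $V\le nb^2$ for its adjacency matrix, so $\gm(G)\le1/n$ and $n^2\gm(G)^{1/2}\le nb$. A unit interval graph on $\{1,\dots,n\}$ is determined by an order and a monotone lattice path, so there are at most $n!\,4^n$ of them. By Hoeffding's inequality, each is within edit distance $K/3$ of $G$ with probability at most $e^{-K/18}$. Hence, for large $n$, some $G$ is at edit distance at least $K/3\ge(\frac13-o(1))\,n^2\gm(G)^{1/2}$ from all of them.
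\end{remark}

\section{Conclusions and further work}

We have determined the optimal exponent and constant in the bound for the distance from a matrix to the Robinson matrices in terms of $\gm$, in every $\ell^p$-norm with $1\le p<\infty$. For $p=1$ the bound is $4\,\gm(A)^{1/2}$. It is achieved by fast combinatorial algorithms, and it stays sharp when reordering is allowed.

Two finer questions are not settled here. First, Theorem \ref{thm:sharp} determines $\Psi_p(\gamma)$ only up to an additive error of $16\gamma$. We do not know the exact function, nor the coefficient of the second-order term in Remark \ref{rem:second}.

Second, the matrices in the proof of Theorem \ref{thm:reorder} are not binary. The constant $2$ in Corollary \ref{cor:graphs} is optimal if the given order must be a Robinson order of $\widehat G$, by Theorem \ref{thm:sharp}. For arbitrary unit interval graphs $\widehat G$, we have shown only that the best constant lies between $1/3$ and $2$.

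\end{document}
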